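\documentclass[]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{appendix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\db}{{\dot\beta}}
\newcommand{\hc}{\textrm{h.c.}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sB}{\mathsf{B}}

\title{One-Loop Divergence of the General Yang-Mills/Matter System in Conformal Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N=1$ super Yang-Mills theory coupled to chiral matter in a conformal supergravity background, with arbitrary K\"ahler potential, superpotential and matrix-valued gauge kinetic function. Both the vector and the chiral multiplets are quantized. We obtain the complete logarithmic one-loop divergence in closed superfield form, including all higher-derivative, fermionic and curvature terms. The main new ingredient is the contribution of loops in which the gauge kinetic function mixes vector and chiral superfields. The divergence is shown to be independent of the gauge-fixing parameters even off shell. It is checked against super-Weyl invariance and $N=2$ supersymmetry, and applied to Yang-Mills theory with a dynamical dilaton.
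\end{abstract}

\section{Introduction}

A two-derivative $N=1$ theory of vector and chiral multiplets is specified by a K\"ahler potential, a superpotential and a gauge kinetic function $f_{ab}$. Such a theory is in general not renormalizable. Its one-loop divergence corrects these three functions and also generates operators with more derivatives, whose logarithmic running it determines.

Several parts of this divergence are known. Leung computed it for pure super Yang-Mills theory in a conformal supergravity background \cite{Leung1}, and then for $f_{ab}=S\delta_{ab}$ with an external neutral dilaton $S$ \cite{Leung2}. Kuzenko \cite{Kuzenko20} treated one Abelian vector multiplet with an external coupling, extending Osborn's non-supersymmetric calculation \cite{Osborn}. Grasso and Kuzenko \cite{GK} treated an external matrix $f_{ab}$, for Abelian groups in flat superspace. In these works the fields in $f_{ab}$ do not propagate. Loops of chiral multiplets alone were computed in \cite{McArthur,BK86,BBP,Butter09}.

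When both kinds of multiplet propagate and $f_{ab}$ is arbitrary, the known superfield results concern the effective K\"ahler potential \cite{Brignole,GNN}, so that all terms with supercovariant derivatives are dropped. The component calculation of Gaillard, Jain and Saririan \cite{GJS} keeps derivative terms and also includes supergravity loops, but it is restricted to bosonic backgrounds and diagonal $f_{ab}$. For theories of scalars and gauge bosons only, a general geometric formula is given in \cite{HJM}.

Here we compute the whole logarithmic divergence due to vector and chiral loops. The gauge group is any compact group, the three functions are restricted only by the symmetries, and the background need not satisfy the field equations. As in \cite{Leung1,Leung2,Kuzenko20}, the supergravity multiplet is not quantized. The result is given in \eqref{full}--\eqref{L2}. To our knowledge, the terms due to vector-chiral mixing through $\partial f_{ab}$ and the terms peculiar to a gauge-charged $f_{ab}$ have not been obtained before in this generality. The two are linked: when $f_{ab}$ is charged, the vector and ghost loops alone do not give a superconformal divergence, and the mixed loops restore the symmetry.

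The paper has two parts. Sections 2 and 3 describe the theory and its quantization. Sections 4 and 5 develop the rules for extracting the divergence and apply them. Two technical steps and two checks are given in the appendices.

\section{Conformal Supergravity with General Matter}

\subsection{Conformal Superspace}

We work in Butter's conformal superspace \cite{Butter10}, with the spinor conventions of \cite{WB}. The covariant derivatives obey
\begin{equation}
\{\nabla_\alpha,\nabla_\beta\}=\{\bar\nabla_\da,\bar\nabla_\db\}=0,\qquad
\{\nabla_\alpha,\bar\nabla_\da\}=-2i\nabla_{\alpha\da}.
\end{equation}
Full and chiral superspace integrals are written $[\;]_D$ and $[\;]_F$. They are related by $[L]_D=[\cP L]_F$, where $\cP=-\frac14\bar\nabla^2$. The spinor derivative of a primary superfield integrates to zero.

In flat superspace we shall use
\begin{equation}\label{Dalg}
\begin{aligned}
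&D_\alpha D^\beta=-\tfrac12\delta_\alpha^\beta D^2, &&
\bar D_\da\bar D_\db=-\tfrac12\epsilon_{\da\db}\bar D^2,\\
&[D_\alpha,\bar D^2]=-4i\partial_{\alpha\da}\bar D^\da, &&
[\bar D_\da,D^2]=4i\partial_{\alpha\da}D^\alpha,\\
&\bar D^2D^2\bar D^2=16\Box\bar D^2, &&
\{D^2,\bar D^2\}-2D^\alpha\bar D^2D_\alpha=16\Box .
\end{aligned}
\end{equation}
The chiral and antichiral projectors are $\Pi_+=\bar D^2D^2/16\Box$ and $\Pi_-=D^2\bar D^2/16\Box$.

Gauge fixing requires a positive, neutral, primary compensator $X$ with weights $(\Delta,w)=(2,0)$. We set $U=\log X$, $U_\alpha=\nabla_\alpha U$ and
\begin{equation}\label{torsions}
R=-\frac{\bar\nabla^2X}{8X},\qquad
G_{\alpha\da}=\tfrac12X^{1/2}[\nabla_\alpha,\bar\nabla_\da]X^{-1/2},\qquad
X_\alpha=\tfrac38\bar\nabla^2U_\alpha .
\end{equation}
In the conformal gauge $X=1$, $\nabla_AX=0$, these are the torsions of $U(1)$ superspace, whose derivatives we call $\cD_A$. With $G^2=-\frac12G^{\alpha\da}G_{\alpha\da}$, the Weyl-squared and Gauss-Bonnet invariants are
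\begin{equation}
\begin{aligned}
S_W&=[W^{\alpha\beta\gamma}W_{\gamma\beta\alpha}]_F+\hc,\\
S_\chi&=[G^2+2R\bar R]_D+\tfrac1{12}\big([X^\alpha X_\alpha]_F+\hc\big)+\tfrac12S_W .
\end{aligned}
\end{equation}

\subsection{The Action}

Let the gauge group have dimension $n_v$, with $[T_a,T_b]=ic_{ab}{}^cT_c$. The gaugino superfield is normalized as $W_\alpha=\frac12\cP(e^{-2V}D_\alpha e^{2V})$ in the flat chiral representation. Its adjoint matrix is $(\sW_\alpha)^c{}_b=iW^a_\alpha c_{ab}{}^c$, which is traceless.

The matter fields $Z^I$ are covariantly chiral primaries. Multiplying by powers of a chiral compensator $Z^0$, we may give them all the weights $(1,2/3)$. The action is
\begin{equation}\label{action}
S=[\Omega(Z,\bar Z)]_D+\Big(\big[P(Z)+\tfrac14f_{ab}(Z)W^{a\alpha}W^b_\alpha\big]_F+\hc\Big),
\end{equation}
with $\Omega$, $P$ and $f_{ab}$ homogeneous of degrees $(1,1)$, $3$ and $0$. Poincar\'e supergravity corresponds to $\Omega=-3|Z^0|^2e^{-K/3}$.

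The group acts linearly, with Killing vectors $k_a=(T_aZ)^I\partial_I$. The functions $\Omega$ and $P$ are invariant, and $f$ transforms as a symmetric product of two adjoints. Since $\bar\nabla^2\nabla_\alpha Z^I=-8W_\alpha^ak_a^I$, we have
\begin{equation}\label{Wf}
\bar\nabla^2\nabla_\alpha f=-8W^c_\alpha\,k_cf=8(\sW_\alpha^Tf+f\sW_\alpha).
\end{equation}

We quantize the vector multiplets and any $n$ of the chiral fields, labelled $Z^i$, provided that all charged fields are among them. Neutral fields, such as a compensator or an external coupling, may be quantized or held fixed. We assume that
\begin{equation}
h_{ab}=\tfrac12(f_{ab}+\bar f_{ab}),\qquad g_{i\bar\jmath}=\Omega_{i\bar\jmath}
\end{equation}
are invertible. The derivatives of $f$ will enter through the primary matrices
\begin{equation}\label{udef}
\begin{aligned}
u_\alpha&=h^{-1}\nabla_\alpha h, &
\Sigma&=h^{-1}(\nabla^2+2U^\alpha\nabla_\alpha)h-2u^\alpha u_\alpha,\\
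\bar u_\da&=h^{-1}\bar\nabla_\da h, &
\bar\Sigma&=h^{-1}(\bar\nabla^2+2\bar U_\da\bar\nabla^\da)h-2\bar u_\da\bar u^\da ,
\end{aligned}
\end{equation}
and through the real quartic
\begin{equation}
Q=\tr\big(u^\alpha\bar u_\da u_\alpha\bar u^\da\big).
\end{equation}

\section{Quantization}

\subsection{Second Order Action}

We shift $Z^i\to Z^i+\varphi^i$ and split the gauge prepotential as in \cite{Leung1,GGRS}. From now on $V$ is the quantum vector superfield, and all other quantities except $\varphi$ are background. In the quantum-chiral representation,
\begin{equation}
W_\alpha\to W_\alpha+w_\alpha-\cP[V,\nabla_\alpha V]+O(V^3),\qquad w_\alpha=\cP\nabla_\alpha V,
\end{equation}
and $\Omega$ is replaced by $\Omega(e^{2V}(Z+\varphi),\bar Z+\bar\varphi)$. Invariance of $\Omega$ gives
\[
\partial_i(k_a\Omega)=g_{i\bar\jmath}\bar k^{\bar\jmath}_a\equiv\bar k_{ia}.
\]
The terms of second order are therefore
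\begin{equation}\label{S2}
S^{(2)}=S_V+[g_{i\bar\jmath}\varphi^i\bar\varphi^{\bar\jmath}]_D
+\Big(\big[\tfrac12\mu_{ij}\varphi^i\varphi^j+\varphi^ij_i\big]_F+\hc\Big),
\end{equation}
where
\begin{equation}\label{SV}
\begin{aligned}
S_V={}&\Big(\tfrac14[f_{ab}w^{a\alpha}w^b_\alpha]_F
-\tfrac12\big[f_{ab}W^{a\alpha}[V,\nabla_\alpha V]^b\big]_D+\hc\Big)\\
&+2[k^i_a\bar k_{ib}V^aV^b]_D,\\
j_i={}&\lambda^\alpha_{ia}w^a_\alpha+2\cP(\bar k_{ia}V^a).
\end{aligned}
\end{equation}
The new coefficients are the chiral primaries
\begin{equation}\label{lammu}
\lambda^\alpha_{ia}=\tfrac12f_{ab,i}W^{b\alpha},\qquad
\mu_{ij}=P_{ij}+\tfrac14f_{ab,ij}W^{a\alpha}W^b_\alpha+\cP\Omega_{ij}.
\end{equation}

\subsection{Gauge Fixing and Ghosts}

We use the gauge condition of \cite{Leung1}, $\chi^a=\cP(XV^a)$. It is averaged with an arbitrary invertible real symmetric matrix $\tilde h$ of weight zero:
\begin{equation}\label{gf}
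S_{\rm g.f.}=-2[X^{-2}\tilde h_{ab}\bar\chi^a\chi^b]_D .
\end{equation}
The quadratic action of the Faddeev-Popov and Nielsen-Kallosh ghosts is
\begin{equation}\label{ghosts}
S_{\rm gh}=\big[X(c'+\bar c')_a(c+\bar c)^a+X^{-2}\tilde h_{ab}\bar b^ab^b\big]_D .
\end{equation}
We show in Section \ref{sec:gauge} that the divergence depends on neither $X$ nor $\tilde h$. Elsewhere we take $\tilde h=h$.

\subsection{The Vector Operator}

Write $S_V+S_{\rm g.f.}=-[V\Delta V]_D$. In flat superspace, and without the terms containing $W$ or $k$, one finds
\begin{equation}\label{Deltaflat}
\begin{aligned}
\Delta&=\Delta_0+\tfrac1{16}\big(D^2h\bar D^2+\bar D^2hD^2\big),\\
\Delta_0&=-\tfrac1{16}\big(D^\alpha f\bar D^2D_\alpha+\bar D_\da\bar fD^2\bar D^\da\big),
\end{aligned}
\end{equation}
where each derivative acts on everything to its right. Now move the derivatives past $f$, $\bar f$ and $h$. The terms with four spinor derivatives give $h\Box$. Those with three give $\frac18(D^\alpha h)[D_\alpha,\bar D^2]$ and its conjugate, which are of second order by \eqref{Dalg}.

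In a general background, a term of second order has a coefficient of dimension at most one. If this coefficient contains a torsion, it cannot also contain a derivative of $h$, so the term is the same as for constant coupling. There is only one such term \cite{Leung1,BK86,Kuzenko20}. It comes from $\bar\nabla^2(2U^\alpha\nabla_\alpha V)\supset8G^{\alpha\da}\bar\nabla_\da\nabla_\alpha V$ and its conjugate. In the conformal gauge we thus have
\begin{equation}\label{Delta}
\begin{aligned}
h^{-1}\Delta={}&\Box-\tfrac i2u^\alpha\cD_{\alpha\da}\bar\cD^\da
-\tfrac i2\bar u^\da\cD_{\alpha\da}\cD^\alpha
-\tfrac12G^{\alpha\da}[\cD_\alpha,\bar\cD_\da]\\
&+\tfrac1{16}h^{-1}(\cD^2h)\bar\cD^2+\tfrac1{16}h^{-1}(\bar\cD^2h)\cD^2+\cdots .
\end{aligned}
\end{equation}
The dots denote operators of first and zeroth order. These include all terms with an explicit $W$ or $k$.

\section{Logarithmic Divergences in Superspace}

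\subsection{Heat Kernel Coefficient as a Residue}\label{sec:res}

Eliminating $\varphi$ from \eqref{S2} produces a non-local operator, for which the DeWitt expansion is not convenient. We therefore work directly with the coefficient of the logarithm.

At large loop momentum, a functional trace contains a multiple of $\int d^4p/(2\pi)^4\,p^{-4}=i\log\Lambda^2/16\pi^2$. We call this multiple $\Res$. The one-loop action $\frac i2\Tr\log H$ of a Hessian $H$ then has the logarithmic divergence
\begin{equation}\label{Adef}
\Gamma_{\log}=\frac{\log\Lambda^2}{32\pi^2}\,\cA,\qquad \cA=-\Res\log H .
\end{equation}
For a minimal operator, $\cA$ is the superspace integral of $\frac12[a_2]$ in the normalization of \cite{Leung1}. Power divergences depend on the regulator and are not considered here.

After expansion in the Grassmann coordinates, $\Res$ is the noncommutative residue \cite{Wodzicki}. We need three standard properties.
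\begin{enumerate}
\item The residue is cyclic. Hence $\delta\Res\log A=\Res(A^{-1}\delta A)$, and $\Res\log$ is additive on products \cite{Scott}. It vanishes for multiplication operators.

\item Consider an operator on unconstrained superfields, built from covariant derivatives, background coefficients and propagators. Its residue is a $D$-term \cite{GGRS,BKbook}. The integrand is a covariant polynomial of dimension two in the coefficients, the curvatures and their derivatives, with indices contracted by the kinetic matrices and their inverses.

\item When the spinor derivatives of such an operator are ordered to the right, only the term with all four of them contributes. The normalization and the angular average are
\begin{equation}\label{resrule}
\Res\Big(L\,\frac{D^2\bar D^2}{16\,\Box^2}\Big)=[\tr L]_D,\qquad
\partial_{\alpha\da}\partial_{\beta\db}\to-\tfrac12\epsilon_{\alpha\beta}\epsilon_{\da\db}\Box .
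\end{equation}
\end{enumerate}

In applying the second property, we regard the coefficients in \eqref{S2} as independent superfields. Their dimensions are
\begin{equation}\label{dims}
\begin{array}{c|c|c|c|c}
0&\tfrac12&1&\tfrac32&2\\ \hline
g,\ h&\lambda,\ u&\mu,\ \bar k,\ G,\ R&W_\alpha,\ X_\alpha,\ W_{\alpha\beta\gamma}&k\bar k
\end{array}
\end{equation}
The compensator does not spoil this counting, since a constant rescaling of $X$ leaves \eqref{gf} unchanged and only rescales the ghosts.

\subsection{An Algebraic Rule}\label{sec:rule}

Consider a term with $r$ spinor derivatives whose coefficient has dimension $d$, and call $d-r/2$ its \emph{excess}. By the last two properties, only terms with $d=2$ and $r=4$ contribute to a residue. These have zero excess.

The excess adds under multiplication. It increases strictly whenever a derivative acts on a coefficient, or two derivatives are replaced by their graded commutator. Suppose now that no term of an operator $\Box+\cdots$ has negative excess. Then $\Res\log$ may be computed as follows:
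\begin{itemize}
\item discard all terms of positive excess;
\item treat the remaining coefficients as constant matrices;
\item treat the spinor derivatives as Grassmann numbers and the vector derivatives as commuting numbers.
\end{itemize}
This is a rescaling argument of the kind introduced by Getzler \cite{Getzler}. It organizes the counting of spinor derivatives used in \cite{Leung1,Leung2}. The terms displayed in \eqref{Delta} have zero excess, and the omitted ones have positive excess.

\subsection{Independence of the Gauge Fixing}\label{sec:gauge}

Let $\xi=(V,\varphi,\bar\varphi)$ and $S^{(2)}=\frac12\xi H_0\xi$. The quantum gauge transformations, with chiral parameter $\varepsilon$, are
\begin{equation}
\delta V=\varepsilon+\bar\varepsilon+[V,\varepsilon-\bar\varepsilon]+O(V^2),\qquad
\delta\varphi^i=-2\varepsilon^ak_a^i(Z+\varphi).
\end{equation}
Denote their $\xi$-independent part by $\mathsf R\varepsilon$. Write the first order action as $[E_aV^a]_D+([E_i\varphi^i]_F+\hc)$, so that $E_a$ and $E_i$ both have dimension two. Gauge invariance at first order in $\xi$ gives
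\begin{equation}\label{noether}
\xi H_0\mathsf R\varepsilon=-\big[E_a[V,\varepsilon-\bar\varepsilon]^a\big]_D
+2\big([E_i(T_a\varphi)^i\varepsilon^a]_F+\hc\big).
\end{equation}

Next write $(\chi,\bar\chi)=\mathsf F\xi$ and $S_{\rm g.f.}=\frac12\xi\mathsf F^T\mathsf Y\mathsf F\xi$. With $H=H_0+\mathsf F^T\mathsf Y\mathsf F$ and $\mathsf M=\mathsf{FR}$, the divergence including ghosts is
\begin{equation}
\cA=-\Res\log H+2\Res\log\mathsf M+\Res\log\mathsf Y .
\end{equation}
We vary $X$ and $\tilde h$ in the usual way \cite{BV}, using the identity $H^{-1}\mathsf F^T\mathsf Y=(\mathsf R-H^{-1}H_0\mathsf R)\mathsf M^{-1}$. This gives
\begin{equation}\label{gaugevar}
\delta\cA=2\Res\big(H^{-1}H_0\mathsf R\,\mathsf M^{-1}\mathsf F'\big),\qquad
\mathsf F'=\delta\mathsf F+\tfrac12\mathsf Y^{-1}\delta\mathsf Y\,\mathsf F .
\end{equation}

Since $\mathsf F'$ acts only on $V$, this is a trace over unconstrained superfields. By \eqref{noether}, the factor $H_0\mathsf R$ already supplies dimension two. Everything else may therefore be evaluated in flat superspace, with constant $g$, $h$, $\tilde h$, $X$ and no other background.

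In this limit $H^{-1}$ is block diagonal, so the $E_i$ term drops out. Moreover, $\mathsf M^{-1}\mathsf F'$ maps $V$ to $\varepsilon=C\Pi_+V$, $\bar\varepsilon=C\Pi_-V$, with $C=\frac12\tilde h^{-1}\delta\tilde h$. On these two subspaces the propagator is the same multiple of $\tilde h^{-1}\Box^{-1}$. The $E_a$ term thus involves $(\Pi_+-\Pi_-)/\Box$, which has no term with four spinor derivatives. Hence
\begin{equation}\label{indep}
\delta\cA=0
\end{equation}
for every background, on or off shell.

\section{One-Loop Divergences of the Yang-Mills/Matter System}

Eliminating $\varphi$ from \eqref{S2} by its linear field equation changes $\Delta$ into $\Delta+N$, for a certain non-local operator $N$. Additivity of $\Res\log$ then gives
\begin{equation}\label{split}
\begin{gathered}
\cA=\cA_V+\cA_\varphi+\cA_{\rm gh}+\cA_{\rm mix},\\
\cA_V=-\Res\log\Delta,\qquad \cA_{\rm mix}=-\Res\log(1+\Delta^{-1}N).
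\end{gathered}
\end{equation}
Here $\cA_\varphi$ is the contribution of $\varphi$ at $V=0$.

\subsection{Vector Loop}

We apply the rule of Section \ref{sec:rule} to \eqref{Delta}. Introduce the Grassmann variables
\begin{equation}
\eta_\alpha=-\frac{i}{2\Box}\partial_{\alpha\da}\bar D^\da,\qquad
\bar\eta_\da=\frac{i}{2\Box}\partial_{\alpha\da}D^\alpha .
\end{equation}
They satisfy $\eta^2=-\bar D^2/4\Box$ and $\bar\eta^2=-D^2/4\Box$. By \eqref{resrule}, the residue simply extracts the coefficient of $\eta^2\bar\eta^2$.

In these variables $h^{-1}\Delta=\Box(1+x+y+\gamma)$, where
\begin{equation}
\begin{gathered}
x=u^\alpha\eta_\alpha-\tfrac14h^{-1}(\cD^2h)\eta^2,\qquad
y=\bar u_\da\bar\eta^\da-\tfrac14h^{-1}(\bar\cD^2h)\bar\eta^2,\\
\gamma=-G^{\alpha\da}D_\alpha\bar D_\da/\Box .
\end{gathered}
\end{equation}
For the terms without $\gamma$ we use the factorization
\begin{equation}
1+x+y=(1+x)(1-\hat x\hat y)(1+y),
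\end{equation}
with $\hat x=(1+x)^{-1}x$ and $\hat y=y(1+y)^{-1}$. Since $(u\eta)^2=-\frac12u^\alpha u_\alpha\eta^2$, we have
\begin{equation}
\hat x=u\eta-\tfrac14\Sigma\eta^2,\qquad \hat y=\bar u\bar\eta-\tfrac14\bar\Sigma\bar\eta^2 .
\end{equation}
The outer factors contain only $\eta$ or only $\bar\eta$ and do not contribute. The middle factor gives
\begin{equation}
-\tr\big(\hat x\hat y+\tfrac12\hat x\hat y\hat x\hat y\big)\Big|_{\eta^2\bar\eta^2}
=-\tfrac1{16}\tr\Sigma\bar\Sigma+\tfrac18Q .
\end{equation}

The contributing terms with $\gamma$ are $2\gamma\tr[(u\eta)(\bar u\bar\eta)]-\frac12n_v\gamma^2$. The angular average of $(u\eta)(\bar u\bar\eta)$ is $-(uD)(\bar u\bar D)/8\Box$, so these terms give $G^{\alpha\da}\tr u_\alpha\bar u_\da+4n_vG^2$. Altogether,
\begin{equation}\label{AV}
\cA_V=\Big[\tfrac1{16}\tr\Sigma\bar\Sigma-\tfrac18Q-G^{\alpha\da}\tr u_\alpha\bar u_\da-4n_vG^2\Big]_D .
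\end{equation}

\subsection{Chiral and Ghost Loops}

Here we use the known chiral heat kernel coefficient \cite{McArthur,BK86,Butter09}, in the normalization quoted in Section 5.2 of \cite{Leung1}. Consider $n$ chiral primaries of weights $(1,2/3)$, minimally coupled to a connection with gaugino $\cW_\alpha$ and having the mass term $\frac12[\mu\varphi\varphi]_F+\hc$ Their divergence is
\begin{equation}\label{chiral}
\cA_\varphi=\tfrac12\big([\tr\cW^\alpha\cW_\alpha]_F+\hc\big)+[|\mu|^2]_D+\tfrac n3(S_W-S_\chi).
\end{equation}
A kinetic matrix enters the action in exactly the same way as a gauge prepotential. Hence \eqref{chiral} applies to \eqref{S2} with $|\mu|^2=\mu_{ij}\bar\mu^{ij}$, where indices are raised by $g$, and with
\begin{equation}\label{calW}
(\cW_\alpha)^i{}_j=W^a_\alpha(T_a)^i{}_j+\tfrac12\cP\big(g^{i\bar l}\nabla_\alpha g_{j\bar l}\big).
\end{equation}

The ghosts obey the same formula with the opposite overall sign. Their weights can be adjusted by a local chiral rescaling, which does not change $X_\alpha$. From \eqref{ghosts}, the two Faddeev-Popov ghosts have gaugino $\sW_\alpha-\frac13X_\alpha$ and off-diagonal mass $2R$. The Nielsen-Kallosh ghost has gaugino $\hat\sW_\alpha+\frac23X_\alpha$, where $\hat\sW_\alpha=\sW_\alpha+\frac12\cP u_\alpha$.

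We show in Appendix \ref{app:NK} that
\begin{equation}\label{NKid}
[\tr\hat\sW^\alpha\hat\sW_\alpha]_F=[\tr\sW^\alpha\sW_\alpha]_F
+\Big[\tfrac12\tr(u^\alpha h^{-1}\bar f\,\sW_\alpha)-\tfrac1{16}Q\Big]_D .
\end{equation}
The three ghosts therefore contribute
\begin{equation}\label{Agh}
\begin{aligned}
\cA_{\rm gh}={}&-n_v(S_W-S_\chi)+\big[\tfrac1{16}Q-8n_vR\bar R\big]_D\\
&-\Big(\big[\tfrac32\tr\sW^\alpha\sW_\alpha+\tfrac13n_vX^\alpha X_\alpha\big]_F+\hc\Big)\\
&-\Big(\big[\tfrac13X^\alpha\tr u_\alpha+\tfrac14\tr(u^\alpha h^{-1}\bar f\,\sW_\alpha)\big]_D+\hc\Big).
\end{aligned}
\end{equation}

\subsection{Mixed Loops}

The term $\cA_{\rm mix}$ is a trace over unconstrained superfields, so it is a $D$-term of dimension two. Each of its terms contains at least two mixing vertices. It is also invariant under phase rotations of $\varphi$, under which $\lambda$, $\bar k$ and $\mu$ have charges $-1$, $-1$ and $-2$. By \eqref{dims}, the only possible structures, up to conjugation, are
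\begin{equation}\label{list}
k\bar k,\qquad \bar\mu\lambda\lambda,\qquad \lambda\lambda\bar\lambda\bar\lambda,\qquad
\bar k\bar\lambda\times(\textrm{dim. }\tfrac12),\qquad \lambda\bar\lambda\times(\textrm{dim. }1).
\end{equation}
In particular, no gaugino field strength can appear explicitly. The only possible curvature term is $G_{\alpha\da}\lambda^\alpha\bar\lambda^\da$, which is determined in Appendix \ref{app:spinor}. For the rest we may work in flat superspace with $g=1$, a trivial gauge connection and the operator \eqref{Deltaflat}, and restore the connections by covariance at the end.

We raise the indices of $\bar\lambda$ and define two bilinears by
\begin{equation}\label{nuL}
\bar\lambda^{ia\da}=g^{i\bar\jmath}h^{ab}\bar\lambda^\da_{\bar\jmath b},\qquad
\nu_{ij}=\lambda^\alpha_{ia}h^{ab}\lambda_{jb\alpha},\qquad
(L^{\alpha\da})_i{}^j=\lambda^\alpha_{ia}\bar\lambda^{ja\da}.
\end{equation}
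We also define $\hat\nabla_\alpha$ by adding to $\nabla_\alpha$ the connections $g^{-1}\nabla_\alpha g$ and $u_\alpha$, acting on upper indices $i$ and $a$ respectively. Together with $\bar\nabla_\da$ and $\hat\nabla_{\alpha\da}=\frac i2\{\hat\nabla_\alpha,\bar\nabla_\da\}$, it obeys the super Yang-Mills algebra with gauginos $\cW$ and $\hat\sW$. Note that $\hat\nabla_\alpha\bar\lambda^{ia\da}=0$.

\subsubsection*{The operator $N$}

For $\mu=0$, the field equation of $\varphi$ is solved by $\bar\varphi=D^2j/4\Box$. Substituting this into \eqref{S2}, and keeping $\mu$ to first order and without derivatives, gives
\begin{equation}\label{N}
[VNV]_D=[j\,\Box^{-1}\bar\jmath\,]_D+\tfrac18\big([\bar\mu^{ij}j_iD^2\Box^{-2}j_j]_D+\hc\big).
\end{equation}
Write $j=\sB V$. Then, with the gauge index of $\bar\lambda$ lowered,
\begin{equation}\label{B}
\sB=-\tfrac14\lambda^\alpha\bar D^2D_\alpha-\tfrac12\bar D^2\bar k,\qquad
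\bar\sB^T=\tfrac14\bar D_\da\bar\lambda^\da D^2-\tfrac12kD^2 .
\end{equation}
In view of \eqref{list}, we need only
\begin{equation}\label{Amixexp}
\cA_{\rm mix}=-\Res(\Delta^{-1}N)+\tfrac12\Res(\Delta^{-1}N)^2 .
\end{equation}
The $\mu$-independent part of the first term is $-\Res(\Box^{-1}\sB\Delta^{-1}\bar\sB^T)$.

\subsubsection*{Terms without derivatives}

For the first three structures in \eqref{list}, all coefficients may be taken constant, and $\Delta=h\Box$. The $k\bar k$ term follows at once from \eqref{resrule} and equals $-4h^{ab}k^i_a\bar k_{ib}$.

For $k=0$, the identities \eqref{Dalg} give
\begin{equation}
\sB h^{-1}\sB^T=\tfrac12\nu\,\Box\bar D^2,\qquad
\sB h^{-1}\bar\sB^T=2iL^{\alpha\da}\partial_{\alpha\da}\Box\,\Pi_+ .
\end{equation}
The term linear in $\bar\mu$ is then
\begin{equation}
-\tfrac18\Res\big(\bar\mu D^2\Box^{-3}\sB h^{-1}\sB^T\big)=-[\bar\mu^{ij}\nu_{ij}]_D .
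\end{equation}
The second term of \eqref{Amixexp} is
\begin{equation}
\begin{aligned}
&\tfrac14\Res\Box^{-4}\Big(\sB h^{-1}\sB^T\,\bar\sB h^{-1}\bar\sB^T+(\sB h^{-1}\bar\sB^T)^2\Big)\\
&\qquad=\big[|\nu|^2+\tfrac12\tr L^{\alpha\da}L_{\alpha\da}\big]_D .
\end{aligned}
\end{equation}

\subsubsection*{The $\bar k\bar\lambda$ term}

The last two structures involve the propagator for variable $h$. We avoid expanding it by using a Ward identity. Let the $\bar\lambda$ part of $\bar\sB^T$ act on a test superfield $Y_i$, and put
\begin{equation}\label{source}
\Delta V=J=\tfrac12\bar D_\da(h\bar\sigma^\da),\qquad
\bar\sigma^{a\da}=\tfrac12\bar\lambda^{ia\da}D^2Y_i .
\end{equation}
As $h\bar\sigma$ is antichiral, $D^2J=\bar D^2J=0$. We also have $\bar D^2\Delta_0=0$, and so $\bar D^2D^2h\bar D^2V=0$. The operator $\bar D^2D^2h$ is invertible on chiral superfields at large momentum. It follows that $\bar D^2V=0$, and in the same way $D^2V=0$.

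Consequently $-\frac12\bar D^2(\bar kV)=-(\bar D_\db\bar k)\bar D^\db V$, up to a term whose dimension is too high. The product $(\bar D\bar k)\bar\lambda$ already has dimension two, so we may now set $\Delta=h\Box$. Using $\bar D^\db\bar D_\da=-\frac12\delta^\db_\da\bar D^2$, the contribution to $\cA_{\rm mix}$ is
\begin{equation}\label{klam}
\tfrac14\Res\Big((\bar D_\db\bar k_{ia})\bar D^\db\bar D_\da\bar\lambda^{ia\da}\frac{D^2}{\Box^2}\Big)
=-2\big[(\bar D_\da\bar k_{ia})\bar\lambda^{ia\da}\big]_D .
\end{equation}

\subsubsection*{The $\lambda\bar\lambda$ term}

Here we need the field strength $w_\alpha$ of the solution of \eqref{source}, through dimension one in derivatives of $h$. Since $D^2V=\bar D^2V=0$, the equation reduces to $\Delta_0V=J$. With the Bianchi identity $D^\alpha w_\alpha=\bar D_\da\bar w^\da$, it reads
\begin{equation}\label{weq}
\hat\nabla^\alpha w_\alpha+\bar u_\da\bar v^\da=\bar D_\da\bar\sigma^\da,\qquad
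\bar v\equiv\bar w-\bar\sigma .
\end{equation}
For constant $h$ one has $V=\frac12\Box^{-1}\bar D_\da\bar\sigma^\da$, which gives $\bar w=\bar\sigma$. Thus $\bar v$ contains at least one derivative of $h$. Furthermore, $D_\beta\bar w=0$ and $\hat\nabla_\beta\bar\sigma=0$ imply the exact relation $D_\beta\bar v^\da=u_\beta\bar\sigma^\da$.

Now act on \eqref{weq} with $\bar D^2\hat\nabla_\beta$, and drop coefficients of dimension $3/2$ or more. The first term becomes $-8\hat\Box w_\beta$. In the second term the derivative must act on $\bar v$. We obtain
\begin{equation}\label{wsol}
w_\beta=\frac{1}{8\hat\Box}\,\bar D^2\big(2i\hat\nabla_{\beta\da}-\bar u_\da u_\beta\big)\bar\sigma^\da .
\end{equation}
The contribution to $\cA_{\rm mix}$ is therefore
\begin{equation}\label{llres}
-\Res\Big(\frac1\Box\lambda^\beta\frac{\bar D^2}{16\hat\Box}
\big(2i\hat\nabla_{\beta\da}-\bar u_\da u_\beta\big)\bar\lambda^\da D^2\Big),
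\end{equation}
where $\bar\lambda$ now has raised indices.

The $\bar uu$ part is given directly by \eqref{resrule}. The other part depends on $h$ only through $\hat\nabla$, whose field strength cannot appear, so it may be computed for a trivial connection. By cyclicity and the chirality of $\lambda$, the factors $D^2$ and $\bar D^2$ can be brought together. If $\bar\lambda$ carries momentum $q$, what remains is the ordinary integral
\begin{equation}
\int d^4p\,\frac{(p+q)_{\beta\da}}{p^2(p+q)^2}\ \longrightarrow\ \frac12\,q_{\beta\da}\int\frac{d^4p}{p^4}.
\end{equation}
Hence \eqref{llres} equals
\begin{equation}\label{ll}
\big[\lambda^\alpha\big(-i\hat\nabla_{\alpha\da}+\bar u_\da u_\alpha\big)\bar\lambda^\da\big]_D .
\end{equation}
In Appendix \ref{app:spinor} we show that in curved superspace $-2i\hat\nabla_{\alpha\da}\bar\lambda^\da$ must be replaced by the primary superfield
\begin{equation}\label{Xi}
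\Xi^{ia}_\alpha=\hat\nabla_\alpha\bar\nabla_\da\bar\lambda^{ia\da}
+\bar\nabla_\da\big(U_\alpha\bar\lambda^{ia\da}\big).
\end{equation}

\subsection{Full One-Loop Divergence}

We now add the four terms of \eqref{split}. The purely gravitational parts of \eqref{AV} and \eqref{Agh} sum to $n_v(S_W-3S_\chi)$. The terms in $\mu$ and $\nu$ complete a square. The logarithmic one-loop divergence of the theory \eqref{action} is
\begin{equation}\label{full}
\boxed{
\begin{aligned}
\Gamma_{\log}=\frac{\log\Lambda^2}{32\pi^2}\Big\{&
\Big(n_v+\frac n3\Big)S_W-\Big(3n_v+\frac n3\Big)S_\chi+[\mathcal L_1+\mathcal L_2]_D\\
&+\tfrac12\Big(\big[\tr\cW^\alpha\cW_\alpha-3\tr\sW^\alpha\sW_\alpha\big]_F+\hc\Big)\Big\}
\end{aligned}}
\end{equation}
with
\begin{equation}\label{L1}
\begin{aligned}
\mathcal L_1={}&\tfrac1{16}\tr\big(\Sigma\bar\Sigma-u^\alpha\bar u_\da u_\alpha\bar u^\da\big)
-G^{\alpha\da}\tr u_\alpha\bar u_\da\\
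&-\Big(\tfrac13X^\alpha\tr u_\alpha+\tfrac14\tr\big(u^\alpha h^{-1}\bar f\,\sW_\alpha\big)+\hc\Big)
\end{aligned}
\end{equation}
and
\begin{equation}\label{L2}
\begin{aligned}
\mathcal L_2={}&|\mu-\nu|^2-4h^{ab}g_{i\bar\jmath}k^i_a\bar k^{\bar\jmath}_b
+\tfrac12\tr L^{\alpha\da}L_{\alpha\da}\\
&+\tfrac12\lambda^\alpha_{ia}\Xi^{ia}_\alpha
+\lambda^\alpha_{ia}(\bar u_\da u_\alpha)^a{}_b\bar\lambda^{ib\da}\\
&-2\Big(\big(\bar\nabla_\da\bar k_{ia}-\bar U_\da\bar k_{ia}\big)\bar\lambda^{ia\da}+\hc\Big).
\end{aligned}
\end{equation}
The ingredients are defined in \eqref{udef}, \eqref{lammu}, \eqref{calW}, \eqref{nuL} and \eqref{Xi}. The last line of \eqref{L2} is the primary form of \eqref{klam}.

By \eqref{indep}, this result holds off shell in every gauge \eqref{gf}, and the sum does not depend on $X$. The only trace of the linear splitting $Z\to Z+\varphi$ is in $\mu_{ij}$, which is a tensor only up to the field equations $E_i$. On shell the formula is thus covariant under holomorphic changes of the quantized fields.

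The known results are contained in \eqref{full} as follows.
\begin{enumerate}
\item For $n=0$ and constant $f$, both $\mathcal L_1$ and $\mathcal L_2$ vanish. What remains is exactly the logarithmic divergence of \cite{Leung1}.
\item For $n=0$ and an Abelian group, $\mathcal L_1$ has the duality-invariant sigma model form found in \cite{Kuzenko20,GK}. In those papers $X_\alpha=0$, and $G_{\alpha\da}$ is twice ours.
\item Dropping all supercovariant derivatives and field strengths leaves $|P_{ij}|^2-4h^{ab}k^i_a\bar k_{ib}$. This is the logarithmic term of the K\"ahler potential of \cite{Brignole}.
\item For a renormalizable theory, the $F$-term gives the one-loop beta function, with coefficient $3C_G-T_R$.
\end{enumerate}
None of these limits tests the terms containing $\lambda$. Each of their coefficients is tested by one of the two checks in Appendix \ref{app:checks}.

\subsection{Yang-Mills Theory with a Dynamical Dilaton}

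As an application we let the dilaton of \cite{Leung2} propagate. We work in flat superspace, with $X=1$ and
\begin{equation}
\Omega=-M^2\log s,\qquad s=S+\bar S,\qquad f_{ab}=S\delta_{ab},\qquad P=0 .
\end{equation}
Then $u_\alpha=D_\alpha S/s$ and $\Sigma$ are multiples of the identity, and $g=M^2/s^2$. Writing $W^2=W^{a\alpha}W^a_\alpha$, we find
\begin{equation}
\lambda_a=\tfrac12W^a,\qquad \cW_\alpha=-\cP u_\alpha,\qquad
\frac\mu g=\tfrac12(\bar\Sigma-\bar u^2),\qquad \frac\nu g=\frac{sW^2}{2M^2}.
\end{equation}
The field equations are
\begin{equation}
\bar\Sigma=\frac{sW^2}{M^2},\qquad \nabla^\alpha W^a_\alpha+uW^a+\bar u\bar W^a=0 .
\end{equation}
They give $(\mu-\nu)/g=-\frac12\bar u^2$ and $\hat\nabla^\alpha\lambda_{a\alpha}=-\frac12\bar u\bar W^a$.

An integration by parts turns $\frac12\lambda\Xi$ into $-\frac12|\hat\nabla^\alpha\lambda_\alpha|^2$. The one-component case of \eqref{NKid} gives $[\cW^2]_F=\frac14[u^2\bar u^2]_D$. On shell, \eqref{full} therefore becomes
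\begin{equation}\label{dilaton}
\begin{aligned}
\cA={}&-\tfrac32\big([\tr\sW^\alpha\sW_\alpha]_F+\hc\big)\\
&+\Big[\frac{n_v+8}{16}\,u^2\bar u^2-\frac{3s}{4M^2}(uW^a)(\bar u\bar W^a)\\
&\qquad+\frac{s^2}{16M^4}\Big(n_vW^2\bar W^2+2(W^aW^b)(\bar W^a\bar W^b)\Big)\Big]_D .
\end{aligned}
\end{equation}
The $D$-terms proportional to $n_v$ are already present for an external dilaton. The others come from its fluctuations, and they include two further operator structures.

\section{Conclusion}

We have obtained the logarithmic one-loop divergence of the general two-derivative theory of $N=1$ vector and chiral multiplets in a conformal supergravity background. The vector loop reduces to a finite Grassmann expansion. The matrix-valued kinetic terms of the matter fields and ghosts are absorbed into connections. The mixed loops follow from a Ward identity and the first order equation \eqref{weq}. The result is independent of the gauge-fixing parameters off shell, and it gives the leading running of every operator generated by $\Omega$, $P$ and $f_{ab}$ through these loops.

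Loops of the supergravity multiplet have not been included. They mix with both $V$ and $\varphi$, and they are the remaining step towards a superfield version of \cite{GJS} with a general gauge kinetic function.

\newpage
\appendix
\appendixpage

\section{The Nielsen-Kallosh Term}\label{app:NK}

From $\hat\sW_\alpha=\sW_\alpha+\frac12\cP u_\alpha$ we have
\begin{equation}\label{A1}
[\tr\hat\sW^2]_F=[\tr\sW^2]_F+\big[\tr u^\alpha\sW_\alpha-\tfrac1{16}\tr u^\alpha\bar\nabla^2u_\alpha\big]_D .
\end{equation}
Define $t_\alpha{}^\da=h^{-1}\bar\nabla^\da\nabla_\alpha h$ and $\bar\Sigma_0=h^{-1}\bar\nabla^2h-2\bar u_\da\bar u^\da$. Then
\begin{equation}
\begin{gathered}
\bar\nabla^\da u_\alpha=t_\alpha{}^\da-\bar u^\da u_\alpha,\qquad
\bar\nabla_\da\bar u^\da=\bar\Sigma_0+\bar u_\da\bar u^\da,\\
\bar\nabla^2h^{-1}=-\bar\Sigma_0h^{-1}.
\end{gathered}
\end{equation}
Each of $u$, $\bar u$ and $t$ is $h^{-1}$ times a symmetric matrix. The order of such factors in a trace may therefore be reversed, with the appropriate Grassmann sign.

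Using \eqref{Wf} and the symmetry of $u_\alpha h^{-1}$, we find
\begin{equation}
\tr u^\alpha\bar\nabla^2u_\alpha=-\tr\big(u^\alpha\bar\Sigma_0u_\alpha+2u^\alpha\bar u_\da t_\alpha{}^\da\big)
+8\tr\big(u^\alpha h^{-1}f\,\sW_\alpha\big).
\end{equation}
On the other hand,
\begin{equation}
\bar\nabla^\da\tr(u^\alpha\bar u_\da u_\alpha)
=\tr\big(u^\alpha\bar\Sigma_0u_\alpha+2u^\alpha\bar u_\da t_\alpha{}^\da\big)+Q ,
\end{equation}
where the two terms containing $t$ were combined by a reversal. The left side is the derivative of a primary superfield, so it integrates to zero. In \eqref{A1} we may thus replace $\tr u^\alpha\bar\nabla^2u_\alpha$ by $Q+8\tr(u^\alpha h^{-1}f\,\sW_\alpha)$. Since $1-\frac12h^{-1}f=\frac12h^{-1}\bar f$, this gives \eqref{NKid}.

\section{Curved Superspace Form of the $\lambda\bar\lambda$ Term}\label{app:spinor}

We first check that $\Xi_\alpha$ in \eqref{Xi} is primary. The superfield $\bar\lambda^{ia\da}$ is primary with weights $(1/2,-1/3)$, so $Y=\bar\nabla_\da\bar\lambda^\da$ has weights $(1,2/3)$. The superconformal algebra contains
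\[
\{S_\beta,\nabla_\alpha\}=(2D-3iA)\epsilon_{\beta\alpha}-2M_{\beta\alpha},\qquad
\{S_\beta,\bar\nabla_\da\}=0 .
\]
It gives $S_\beta\hat\nabla_\alpha Y=4\epsilon_{\beta\alpha}Y$ and $S_\beta U_\alpha=4\epsilon_{\beta\alpha}$. The variations of the two terms of $\Xi_\alpha$ under $S_\beta$ therefore cancel.

For any $\Psi^\da$ annihilated by $\bar S$, the conjugate relation gives
\[
\bar S^\db\bar\nabla_\da\Psi^\da\propto(2\Delta-3w-6)\Psi^\db .
\]
The first term of $\Xi_\alpha$ thus varies into a multiple of $\hat\nabla_\alpha\bar\lambda^\db=0$. In the second term, $\Psi^\da=U_\alpha\bar\lambda^\da$ has weights $(1,-4/3)$, so the coefficient vanishes. Hence $\Xi_\alpha$ is primary.

Because $\lambda$ is chiral and $\cP\bar\nabla_\da=0$, the functional $[\lambda^\alpha\Xi_\alpha]_D=[\lambda^\alpha\cP\Xi_\alpha]_F$ does not depend on $X$. It is the gauged form of the superconformal action for a chiral spinor \cite{KPR,Kuzenko20}. In the flat limit, half of it is the first term of \eqref{ll}. By \eqref{list}, the true curved expression can differ from the one in \eqref{L2} only by
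\begin{equation}\label{ambig}
c\,\big[G_{\alpha\da}\lambda^\alpha_{ia}\bar\lambda^{ia\da}\big]_D ,
\end{equation}
where $c$ is a universal constant.

To find $c$, take \eqref{S2} with an Abelian group, $g=h=1$, $k=\mu=0$ and an arbitrary chiral $\lambda$. This quadratic action is exactly gauge invariant, so $H_0\mathsf R=0$. By \eqref{gaugevar}, its divergence is independent of $X$. But the variation of \eqref{ambig} about flat superspace is
\[
-\frac c4\big[U\,[D_\alpha,\bar D_\da](\lambda^\alpha\bar\lambda^\da)\big]_D ,
\]
which vanishes for all $U$ and $\lambda$ only if $c=0$.

\section{Two Checks}\label{app:checks}

\subsection*{Super-Weyl invariance}

Apart from Appendix \ref{app:spinor}, independence of $X$ was not used in deriving \eqref{full}. We verify it to first order in $U$ about flat superspace, with an arbitrary gauge background. Define
\begin{equation}
\begin{gathered}
I_1=[\bar\nabla^2U^\alpha\tr u_\alpha]_D,\qquad
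I_2=[\bar\nabla^\da U^\alpha\tr t_{\alpha\da}]_D,\\
I_3=[U^\alpha W^c_\alpha\tr(h^{-1}k_cf)]_D .
\end{gathered}
\end{equation}
Write $\tr u_\alpha\bar\Sigma_0=-\tr(\nabla_\alpha h\,\bar\nabla^2h^{-1})$ and $\tr u_\alpha\bar u_\da=-\tr(\nabla_\alpha h\,\bar\nabla_\da h^{-1})$, and integrate by parts using \eqref{Wf}. Omitting complex conjugates, the variations are
\begin{equation}
\begin{aligned}
\delta\big[\tfrac1{16}\tr\Sigma\bar\Sigma\big]_D&=-\tfrac18I_1-\tfrac14I_2+\tfrac12I_3,\\
\delta\big[-G^{\alpha\da}\tr u_\alpha\bar u_\da\big]_D&=\tfrac14I_1+\tfrac14I_2,\\
\delta\big[-\tfrac13X^\alpha\tr u_\alpha\big]_D&=-\tfrac18I_1 .
\end{aligned}
\end{equation}
Thus $[\mathcal L_1]_D$ varies by $\frac12I_3$, which is non-zero when $f$ is charged.

The last line of \eqref{L2} varies by
\begin{equation}
2[U^\alpha k^i_ah^{ab}\lambda_{ib\alpha}]_D=[U^\alpha W^c_\alpha h^{ab}k_af_{bc}]_D=-\tfrac12I_3 .
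\end{equation}
Here we used $k_af_{bc}+k_bf_{ca}+k_cf_{ab}=0$, which follows from the antisymmetry of the structure constants. The total variation vanishes, confirming the coefficient in \eqref{klam}.

\subsection*{$N=2$ supersymmetry}

Let $\vartheta$ be the second Grassmann coordinate of flat $N=2$ superspace. Couple Abelian $N=2$ vector multiplets $\mathbf W^a$ to an external chiral matrix $\mathbf f$, with
\begin{equation}
\mathbf W=\varphi+i\sqrt2\,\vartheta w+\vartheta^2\cP\bar\varphi,\qquad
\tfrac12\mathbf f=\tfrac12f+i\sqrt2\,\vartheta\lambda+\vartheta^2\mu .
\end{equation}
The $\vartheta^2$ component of $\frac14\mathbf f_{ab}\mathbf W^a\mathbf W^b$ reproduces \eqref{S2}, with $g=h$, $k=0$ and symmetric $\lambda$ and $\mu$.

By \cite{GK}, the divergence of this model is proportional to the full $N=2$ superspace integral of $-\tr\log(\mathbf f+\bar{\mathbf f})$. Performing the $\vartheta$ integral as in Section 2.3 of \cite{Kuzenko20} gives the $N=1$ Lagrangian
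\begin{equation}\label{N2}
\tfrac1{16}\tr\Sigma\bar\Sigma-\tfrac18Q+|\mu-\nu|^2+\tfrac12\tr L^{\alpha\da}L_{\alpha\da}
-i\lambda^\alpha\nabla^{\rm LC}_{\alpha\da}\bar\lambda^\da .
\end{equation}
Here the Levi-Civita connection of the target space acts as $\frac12h^{-1}\partial_{\alpha\da}f$ on each index of $\bar\lambda$.

In our formula, $g=h$ makes $\cA_\varphi$ cancel the Nielsen-Kallosh contribution, apart from $|\mu|^2$. The first four terms of \eqref{N2} are then reproduced by \eqref{AV} and the first line of \eqref{L2}. For the last term, note that on each index
\begin{equation}
\hat\nabla_{\alpha\da}=\partial_{\alpha\da}+\tfrac i2\bar D_\da u_\alpha
=\nabla^{\rm LC}_{\alpha\da}-\tfrac i2\bar u_\da u_\alpha .
\end{equation}
The two indices of $\bar\lambda$ therefore produce $-\lambda^\alpha\bar u_\da u_\alpha\bar\lambda^\da$, which cancels the explicit term in \eqref{ll}. Thus \eqref{full} agrees with \eqref{N2} term by term.

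\end{document}
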